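# Riemann–Roch for deformation quantization in Deligne cohomology

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This note refines the Riemann–Roch theorem of Bressler, Nest and Tsygan ([BNT], Theorem 6.1.1) from de Rham cohomology to Hodge-filtered cohomology and to Deligne cohomology.

Their theorem concerns a symplectic deformation quantization of a complex manifold of dimension $2d$. It says that the trace density of a periodic cyclic chain is homotopic to $\widehat A\,e^\theta$ times the de Rham class of its symbol. It was extended to algebroids in [BGNT], and there are versions for Poisson manifolds ([DR], [CFW]). These results see only the topological class of the symbol. One consequence, due to Baranovsky and Ginzburg (see [Ba], [MSY]), is that $ch\cdot\widehat A\,e^\theta$ vanishes above the middle degree for a quantizable sheaf.

We prove that the homotopy can be chosen to preserve the Hodge filtration, provided that $\hbar$ is given Hodge level one (Theorem 5.1.1). This has two consequences.

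- There is a Riemann–Roch formula for Hochschild and cyclic classes which need not be periodic. Its error term is optimal.
- There is a Riemann–Roch formula in Deligne cohomology, with supports and for all higher $K$-groups. Above the middle degree the vanishing is replaced by secondary classes with coefficients in $\mathbb C/\mathbb Q(p)$. They are nontrivial for every $p>d$, and rigid exactly for $p\ge d+2$.

One would like the rigid terms to vanish for holonomic $\mathcal D$-modules on projective manifolds, as Reznikov [R] proved for flat bundles. Here our result is partial: for regular quasi-unipotent modules we deduce this from the torsion statement of Iyer and Simpson for canonical extensions (Theorem 2.2.1). Nothing else in the paper depends on that statement.

The reduction to the Weyl algebra follows [BNT] and [BGNT]. Evaluating the local class on $\mathfrak{sp}(2d)$ follows [FFS], and our use of the Koszul complex is modelled on the Bott element of [ENN]. The estimate which yields the filtration is a weight argument in the style of Gel'fand and Fuchs. The passage to secondary classes follows [Ka], [CK] and [Bu].

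Section 2 states the results on $\mathcal D$-modules. Sections 3 and 4 contain the background on quantizations and characteristic classes. Section 5 states the main theorem and derives its consequences. Section 6 proves its analog for the Weyl algebra, and Section 7 transfers this to manifolds. Section 8 treats holonomic modules.

## 2. The index theory for $\mathcal D$-modules

### 2.1. The Riemann–Roch type formula

Let $X$ be a complex manifold of dimension $d$, and let $\pi:T^*X\to X$ be the projection. Let $\mathcal M$ be a perfect complex of right $\mathcal D_X$-modules with a good filtration, whose symbol $\sigma\mathcal M$ is supported on a closed set $\Lambda$. Using characteristic classes in Deligne cohomology, put
$$\sum_p v_p(\mathcal M)=ch^{D}_\Lambda(\sigma\mathcal M)\smile\pi^*Td^{D}(TX),\qquad v_p(\mathcal M)\in H^{2p}_\Lambda(T^*X;\mathbb Q(p)_D).$$
By [BNT], the image of $v_d$ in complex cohomology is the microlocal Euler class of Schapira and Schneiders, and the images of the $v_p$ with $p>d$ vanish.

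**Theorem 2.1.1.** *For $p>d$, the class $v_p(\mathcal M)$ is the image of the secondary class $cs_p(\mathcal M)\in H^{2p-1}_\Lambda(T^*X;\mathbb C/\mathbb Q(p))$ constructed in 5.2.*

### 2.2. The holonomic case

Consider the following statement.

**(IS)** *Let $Y$ be smooth and projective, and let $E\subset Y$ be a simple normal crossing divisor. For a flat bundle on $Y\setminus E$ with unipotent local monodromy, the Deligne Chern classes $c_p^D$, $p\geq2$, of its canonical extension are torsion.*

For empty $E$ this is [R], and for smooth $E$ it is [IS2]. The general case is the subject of the recent preprint [IS3]. We keep it as an explicit hypothesis.

A regular holonomic module is *quasi-unipotent* if the cohomology sheaves of its de Rham complex, pulled back to any holomorphic disc, have quasi-unipotent local monodromy [Kas]. All modules of geometric origin are quasi-unipotent.

**Theorem 2.2.1.** *Assume* (IS). *If $X$ is projective and $\mathcal M$ is regular holonomic and quasi-unipotent, with characteristic variety $\Lambda$, then $v_p(\mathcal M)=0$ for $p\ge d+2$.*

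Thus only the characteristic cycle and the image of $cs_{d+1}$ survive.

## 3. Deformation quantization

### 3.1. Review of deformation quantization

Let $M$ be a complex manifold of dimension $2d$. A *symplectic deformation quantization* $\mathbb A$ consists of:

- a locally finite open cover $\{U_i\}$ and sheaves $\mathbb A_{ij}$ on $U_i\cap U_j$, locally isomorphic to $\mathcal O[[\hbar]]$;
- associative unital $\mathbb C[[\hbar]]$-bilinear products $\mathbb A_{ij}\times\mathbb A_{jk}\to\mathbb A_{ik}$;
- multiplicative isomorphisms $\sigma:\mathbb A_{ij}/\hbar\to\mathcal O$.

All structure maps are given by (bi)differential operators. Each $\mathbb A_{ii}$ is locally the Moyal algebra, normalized by $[\xi_k,x_l]=\hbar\delta_{kl}$. We write $\mathbb A(U)$ for the resulting linear category with objects $\{i:U\subset U_i\}$. A cover with one element gives the setting of [BNT].

*Remark 3.1.1.* For a general symplectic DQ-algebroid, $\sigma$ is multiplicative only up to a cocycle $c_{ijk}\in\mathcal O^\times$. In Moyal charts the gluing isomorphisms preserve the Moyal bracket, so they have the form $1+\hbar\{h_{ij},\cdot\}+\cdots$. Hence $c_{ijk}$ is a constant times the coboundary of $e^{\pm h_{ij}}$, and the algebroid is a twist of one as above by a $\mathbb C^\times$-valued cocycle.

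Locally such a twist rescales the $\mathbb A_{ij}$ by constants. These are unique up to a coboundary, and coboundaries act trivially on cyclic chains. So the cyclic complexes are unchanged, and Theorem 5.1.1 covers all symplectic DQ-algebroids.

### 3.2. The Fedosov construction

Let $W=\mathbb C[x,\xi,\hbar]$ with the Moyal product. Give $x_k,\xi_k$ *weight* one and $\hbar$ weight two. The Lie algebra $\mathfrak w=\hbar^{-1}W$ has center $\mathfrak z=\hbar^{-1}\mathbb C[\hbar]$. Its quotient is graded by weight:
$$\mathfrak g=\mathfrak w/\mathfrak z=\mathfrak g_{-1}\oplus\mathfrak h\oplus\mathfrak g_{\ge1},\qquad \mathfrak h=\mathfrak g_0=\mathfrak{sp}(2d).$$
We lift elements of $\mathfrak g$ to elements of $\mathfrak w$ vanishing at $x=\xi=0$. Let $\mathbb W$ be the smooth bundle of completed Weyl algebras associated with the symplectic frames of $M$.

**Lemma 3.2.1.** *There are a connection $\nabla$ on $\mathbb W$, locally $d+\operatorname{ad}\alpha$ with $\alpha=\alpha_{-1}+\alpha_0+\cdots$, an $\hbar\mathbb W$-valued 2-form $\Phi$, $\hbar\mathbb W$-valued 1-forms $\gamma_i$ on $U_i$, and unital multiplicative maps $J:\mathbb A_{ij}\to\mathbb W$ such that:*

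1. $\nabla^2=\operatorname{ad}\Phi$, $\ \nabla\Phi=0$, *and* $\Phi+\nabla\gamma_i+\gamma_i^2=0$;
2. $\nabla J(a)+\gamma_iJ(a)-J(a)\gamma_j=0$;
3. *the constant and linear terms of $\sigma J(a)$ are $\sigma a$ and $d\sigma a$;*
4. *$\alpha_{-1}$ has type $(1,0)$, and the connection $\alpha_0$ is compatible with the holomorphic structure of $TM$.*

*Proof.* The smooth bundles $\mathcal J_{ij}$ of jets of $\mathbb A_{ij}$ carry products and compatible flat connections. By induction on powers of $\hbar$ and a partition of unity, choose sections $e_{ij}\equiv1 \bmod\hbar$ with $e_{ij}e_{jk}=e_{ik}$. They identify all $\mathcal J_{ij}$ with a single bundle of algebras. Its structure group is an extension of $Sp(2d)$ by a pro-unipotent group, so it is smoothly isomorphic to $\mathbb W$. Let $J$ be the jet map. Then (3) holds.

Let $\nabla_i$ be the connection of $\mathcal J_{ii}$. That of $\mathcal J_{ij}$ is $w\mapsto\nabla_iw+w\beta_{ij}$, with $\beta_{ij}$ divisible by $\hbar$. The Leibniz rule gives $\beta_{ik}=\beta_{ij}+\beta_{jk}$ and $\nabla_i-\nabla_j=\operatorname{ad}\beta_{ij}$. Write $\beta_{ij}=\gamma_i-\gamma_j$ and put $\nabla=\nabla_i-\operatorname{ad}\gamma_i$. This gives (2). Flatness of $\mathcal J_{ij}$ shows that $\Phi=-\nabla\gamma_i-\gamma_i^2$ is independent of $i$ and satisfies (1).

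Finally, reduce (2) modulo $\hbar$ and let $f=\sigma a$. The constant term says that $\alpha_{-1}$, applied to the linear term of the jet of $f$, is $-df$. The $(0,1)$-part of the linear term then says that $\bar\partial+\alpha_0^{0,1}$ annihilates $df$. This proves (4). ∎

We fix these data and put
$$R=d\alpha_0+\alpha_0^2,\qquad \theta=d\alpha+\alpha^2-\Phi=\omega/\hbar+\theta_0+\hbar\theta_1+\cdots.\tag{3.1}$$
The form $\theta$ is central and closed, and represents the characteristic class of $\mathbb A$. By (4), $\omega$ has type $(2,0)$ and $\theta_0$ has no $(0,2)$-part (cf. [NT]).

### 3.3. Microlocalization

A filtered $\mathcal D_X$-module as in 2.1 has a microlocalization with the same symbol. It is a perfect complex over a quantization $\mathbb A_{T^*X}$ whose class is $\frac12\pi^*c_1(TX)$ ([BNT], 3.2). We need a slightly finer statement.

**Lemma 3.3.1.** *For $\mathbb A_{T^*X}$ one can take $\theta_0$ to be the Chern form of a connection on $\pi^*(\det TX)^{1/2}$ compatible with the holomorphic structure.*

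*Proof.* First consider the quantization $\mathbb A'$ given by operators on half-forms. Transposition is an anti-automorphism sending $\hbar$ to $-\hbar$. Choose the identification with $\mathbb W$ compatibly with it. Then $\alpha'$ and $\theta'$ are odd in $\hbar$, so $\theta_0'=0$.

The local identifications of $\mathbb A_{T^*X}$ with $\mathbb A'$ differ by conjugation by the transition functions $f_{ij}$ of the half-forms. Write $J(f_{ij})/f_{ij}=g_ig_j^{-1}$, where the $g_i$ are smooth sections of $\mathbb W$ with constant term $1$. The forms $\alpha'+g_i^{-1}\nabla'g_i$ are local lifts of a connection for $\mathbb A_{T^*X}$. They have curvature $\theta'$ and differ by $-d\log f_{ij}$. Their scalar parts $b_i$ of order $\hbar^0$ are linear in $\alpha'_{-1}$, hence of type $(1,0)$, and $\theta_0=-db_i$. This proves the claim up to a universal sign, which is fixed by the class quoted above. ∎

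## 4. Characteristic classes on complex manifolds

### 4.1. Cyclic complexes and the Hodge filtration

Let $C_\bullet$ be the normalized Hochschild complex, over $\mathbb C$ unless stated otherwise, with $C_n$ in degree $-n$. Let $u$ have degree $2$. We use the differential $b+uB$ on
$$CC^-=C_\bullet[[u]],\qquad CC^{per}=C_\bullet((u)),\qquad CC=CC^{per}/uCC^-,$$
and we sheafify these complexes on $M$.

Let $\mathcal A$ be the smooth de Rham complex, and let $F^a\mathcal A$ consist of the forms with at least $a$ holomorphic differentials. Define
$$F^p=\prod_s\hbar^sF^{p-s}\mathcal A\ \subset\ \mathcal A((\hbar)),$$
$$\mathbf T=\mathcal A((\hbar))[u^{\pm1}],\qquad F\mathbf T=\bigoplus_pu^{-p}F^p,\qquad \mathbf T^{\le d}=\bigoplus_{p\le d}u^{-p}\mathcal A((\hbar)).$$
We write $\mathbf T_0$ and $F\mathbf T_0$ for the parts independent of $\hbar$, and $[\,\cdot\,]_p$ for the coefficient of $u^{-p}$.

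For an element of $\mathfrak h$ with eigenvalues $\pm\lambda_i$, put $\widehat A=\prod_{i=1}^d\frac{\lambda_i/2}{\sinh(\lambda_i/2)}$. By Lemma 3.2.1(4),
$$\Gamma=\widehat A(R/u)\,e^{\theta/u}$$
is a cocycle of $F\mathbf T$.

### 4.2. The symbol and the trace density

The Hochschild–Kostant–Rosenberg map
$$\chi(a_0\otimes\cdots\otimes a_n)=\frac{u^{-n}}{n!}\,a_0\,da_1\cdots da_n$$
sends $CC^-(\mathcal O)$ to $F\mathbf T_0$.

The continuous Hochschild complex of $\mathbb A[\hbar^{-1}]$ over $\mathbb C((\hbar))$ is quasi-isomorphic to $\mathbb C((\hbar))[2d]$, and the unit generates its periodic cyclic homology ([BNT], 5.2 and 7.4; [BGNT]). Hence, up to homotopy, there is a unique $\mathbb C((\hbar))[[u]]$-linear map from its negative cyclic complex to $\mathbf T^{\le d}$ that sends $1$ to $1$ plus forms of positive degree. This is the *trace density* $\mu$. We also write $\mu$ for the induced map on $CC^{per}(\mathbb A)$.

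### 4.3. The Chern character in Deligne cohomology

Let $\mathcal K(\mathbb A)$ be the sheaf of spectra associated with $U\mapsto K(\mathbb A(U))$, and put $K_n^\Lambda(\mathbb A)=\pi_nR\Gamma_\Lambda(M;\mathcal K(\mathbb A))$. Perfect complexes supported on $\Lambda$ have classes in $K_0^\Lambda$, and there is a natural Chern character $ch:\mathcal K\to CC^-$ ([BNT], Section 4).

For smooth manifolds $N$, consider $\chi\circ ch:K(C^\infty(N))\to\mathbf T_0(N)$. The target is a homotopy invariant sheaf. So this map factors through the homotopification of the source, which is the constant sheaf $ku$ ([BNV], [Bu]). The resulting map $ku\to\mathbf T_0\simeq\prod\mathbb C[2p]$ is the topological Chern character. On $M$ we obtain
$$\widehat{ch}:\mathcal K(\mathcal O)\to ku\times_{\mathbf T_0}F\mathbf T_0=\operatorname{fib}(ku\to\mathbf T_0/F\mathbf T_0).$$

The topological Chern character lifts to $\prod\mathbb Q(p)[2p]$. The lift is unique up to homotopy, because $ku$ has no odd rational homology. Since $\mathbb Q(p)_D$ is the homotopy fiber product $\mathbb Q(p)\times_{\mathcal A}F^p\mathcal A$, this gives the Deligne Chern character in Karoubi's form [Ka]:
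$$ch^D:\mathcal K(\mathcal O)\to\prod_p\mathbb Q(p)_D[2p].$$

## 5. Riemann–Roch type theorems

### 5.1. The filtered Riemann–Roch theorem

Our main result is the following.

**Theorem 5.1.1.** *Let $\mathbb A$ be any symplectic deformation quantization. There are a representative $\mu$ of the trace density and a $u$-linear map of sheaves $H:CC^{per}(\mathbb A)\to\mathbf T$ of degree $-1$ such that*
$$\mu-\Gamma\cdot\chi\sigma=dH+H(b+uB),\tag{5.1}$$
$$\mu(CC^-(\mathbb A))\subset F\mathbf T\cap\mathbf T^{\le d},\qquad H(CC^-(\mathbb A))\subset F\mathbf T.\tag{5.2}$$
*In particular, the diagram*
$$\begin{array}{ccc}CC^-(\mathbb A)&\xrightarrow{\ \sigma\ }&CC^-(\mathcal O)\\ {\scriptstyle\mu}\big\downarrow&&\big\downarrow{\scriptstyle\Gamma\cdot\chi}\\ \prod_{p\le d}F^p[2p]&\longrightarrow&\prod_pF^p[2p]\end{array}$$
*commutes in the derived category of sheaves on $M$.*

Equation (5.1) alone is the theorem of [BNT] and [BGNT]. The new assertion is (5.2). Both are proved in Sections 6 and 7. Dividing by $uCC^-$ and $uF\mathbf T$ gives the next statement.

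**Corollary 5.1.2.** *For $c\in H^{-n}_\Lambda(M;CC(\mathbb A))$, in particular for the image of a Hochschild class, and for $p\ge d$,*
$$[\mu(c)]_p=[\Gamma\cdot\chi\sigma(c)]_p\quad\text{in }H^{2p-n}_\Lambda\big(M;\mathcal A((\hbar))/F^{p+1}\big).$$

The filtration cannot be improved.

**Proposition 5.1.3.** *For each $0\le j\le2d$ there are $M$, $\mathbb A$ and a Hochschild cycle $c$ such that $\sigma(c)=0$ and $[\mu(c)]_d$ is $\hbar^{d+1-j}$ times a nonzero class in $H^j(M;\mathbb C)$.*

Since $H^j(M;F^{j+1}\mathcal A)=0$, the corollary fails if the term $\hbar^{d+1-j}F^j\mathcal A$ of $F^{d+1}$ is replaced by $\hbar^{d+1-j}F^{j+1}\mathcal A$.

*Proof.* Take the Moyal algebra on $(\mathbb C^\times)^{2d}$. By the Koszul computation in [BNT], 7.4, the map $[\mu]_d$ is given, up to nonzero constants, by
$$f\otimes\operatorname{Alt}(y_1,\dots,y_n)\mapsto\hbar^{n-d}f\,\iota_{y_1}\cdots\iota_{y_n}\omega^d .$$
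Here the $y_i$ are linear functions, and $\iota_y$ is contraction with the Hamiltonian vector field of $y$.

For $j=d+e\ge d$, take
$$c=\hbar(x_1\cdots x_d\xi_1\cdots\xi_e)^{-1}\otimes\operatorname{Alt}(x_{e+1},\dots,x_d).$$
Its entries commute, so it is a cycle.

For $j=d-e<d$, let $y_0=\hbar$ and let $y_1,\dots,y_{2e}$ be the last $e$ pairs of coordinates. Put
$$c'=\sum_k(-1)^k\operatorname{wt}(y_k)\,y_k\otimes\operatorname{Alt}(y_0,\dots,\widehat{y_k},\dots,y_{2e}).$$
Each conjugate pair contributes one term to $bc'$, with coefficient $2-1-1$, so $c'$ is a cycle. Over $\mathbb C((\hbar))$ the terms with $k>0$ are degenerate. Let $c$ be the shuffle product of $c'$ and the cycles $x_i^{-1}\otimes x_i$, $i\le j$.

In both cases $\sigma(c)=0$, and $[\mu(c)]_d$ is a nonzero multiple of $\hbar^{d+1-j}$ times the product of the logarithmic differentials of $j$ distinct coordinates. ∎

### 5.2. Riemann–Roch for $\mathbb A$-modules

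Multiply the topological Chern character by $\Gamma$, and put
$$\mathbf S=\operatorname{fib}\big(ku\to\mathbf T/\mathbf T^{\le d}\big),\qquad\mathbf S'=\operatorname{fib}\big(ku\to\mathbf T/(\mathbf T^{\le d}+F\mathbf T)\big).$$
The sheaf $\mathbf S$ is locally constant. The composite $\mathcal K(\mathbb A)\to ku\to\mathbf T/\mathbf T^{\le d}$ is $\Gamma\chi\sigma\circ ch$. By (5.1) it is homotopic to $\mu\circ ch$, which is zero in this quotient. This defines a map
$$cs:\mathcal K(\mathbb A)\to\mathbf S,$$
a local analog of the multiplicative character of [CK].

**Theorem 5.2.1.** *The following diagram of sheaves of spectra commutes up to homotopy:*
$$\begin{array}{ccc}\mathcal K(\mathbb A)&\xrightarrow{\ \sigma\ }&\mathcal K(\mathcal O)\\ {\scriptstyle cs}\big\downarrow&&\big\downarrow{\scriptstyle\Gamma\cdot\widehat{ch}}\\ \mathbf S&\longrightarrow&\mathbf S'.\end{array}$$

*Proof.* Each composite consists of the same map to $ku$ and a null-homotopy of its image in $\mathbf T/(\mathbf T^{\le d}+F\mathbf T)$. The two null-homotopies differ by $H\circ ch$, which vanishes modulo $F\mathbf T$ by (5.2). ∎

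This statement is integral and needs no condition on $\theta$. To obtain classes in ordinary Deligne cohomology, suppose that $\theta_s$ is exact for $s\ge1$, and that $\theta_0\in H^2(M;F^1\mathcal A)$ is the Chern class of some $L\in\operatorname{Pic}(M)\otimes\mathbb Q$. Put
$$g=\widehat A^D(TM)\,e^{c_1^D(L)},\qquad\sum_pv_p(x)=ch^D(\sigma x)\smile g.$$

**Theorem 5.2.2.** *For $p>d$ the homotopy $H$ defines homomorphisms*
$$cs_p:K_n^\Lambda(\mathbb A)\to H_\Lambda^{2p-n-1}(M;\mathbb C/\mathbb Q(p)),$$
*and the image of $cs_p(x)$ in $H^{2p-n}_\Lambda(M;\mathbb Q(p)_D)$ is $v_p(x)$.*

*Proof.* We have $\theta=\omega/\hbar+\theta_0+d\beta$ with $\beta\in\hbar\mathcal A^1[[\hbar]]\subset F^1$. Hence the coefficient $\Gamma_0$ of $\hbar^0$ in $\Gamma$ is cohomologous in $F\mathbf T_0$ to $\widehat A(R/u)e^{\theta_0/u}$. By Lemma 3.2.1(4) this represents the image of $g$. Fix a cocycle for $g$ whose component in $F\mathbf T_0$ is $\Gamma_0$.

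The image of $v_p$ in $F^p\mathcal A[2p]$ is then $[\Gamma_0\chi\sigma\circ ch]_p$. For $p>d$, the coefficient of $\hbar^0$ in $[H\circ ch]_p$ is a null-homotopy of this map. By (5.2) it takes values in $F^p\mathcal A$. It therefore lifts $v_p$ to
$$\operatorname{fib}\big(\mathbb Q(p)_D\to F^p\mathcal A\big)[2p]=\operatorname{fib}\big(\mathbb Q(p)\to\mathcal A\big)[2p]=\mathbb C/\mathbb Q(p)[2p-1].$$
This lift is $cs_p$. ∎

For $\mathbb A_{T^*X}$, Lemma 3.3.1 gives $g=\pi^*Td^D(TX)$. Applying the theorem to the microlocalization of $\mathcal M$ proves Theorem 2.1.1.

### 5.3. Rigidity

Let $I$ be an open interval. Let $\mathbb A_I$ be the sheaf on $M\times I$ obtained by letting the coefficients of sections of $\mathbb A$ depend smoothly on $t\in I$.

**Proposition 5.3.1.** *If $x\in K_n^{\Lambda\times I}(\mathbb A_I)$ and $p\ge d+2$, then $cs_p(x_t)$ and $v_p(x_t)$ are independent of $t$.*

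*Proof.* Rinehart's formula ([L], 4.1) provides a natural operator $\mathsf I=e+uE$ with $[b+uB,\mathsf I]=uL_{\partial_t}$. So $\rho=1+u^{-1}dt\,\mathsf I$ intertwines $b+uB$ with $b+uB+dt\,L_{\partial_t}$.

The maps $\mu,\chi\sigma,H$, applied for each $t$, commute with $\partial_t$. Their composites with $\rho$ therefore satisfy (5.1) on $M\times I$. Moreover, $\mu\rho$ maps $CC^-$ into $\mathbf T^{\le d+1}$.

The map $\chi\rho$ is defined on chains of $C^\infty(N\times I)$, naturally in $N$ and locally on $I$. As in 4.3, $\chi\rho\circ ch$ factors through $ku$ and lifts to $\prod\mathbb Q(p)[2p]$. By uniqueness, the lift restricts at each $t$ to the one used before.

For $p>d+1$ the construction of 5.2 now gives a map to $\operatorname{fib}(\mathbb Q(p)\to\mathcal A_{M\times I})[2p]$. We obtain a class in $H^{2p-n-1}_{\Lambda\times I}(M\times I;\mathbb C/\mathbb Q(p))$ which restricts to every $cs_p(x_t)$. ∎

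*Example 5.3.2.* Let $C$ be an elliptic curve and $M=C^d\times C^d$ with the Moyal product, so that $g=1$. Let $\mathcal M$ be the module supported on $\Lambda=C^d\times0$ and given there by $\mathbb A/\sum\xi_i\mathbb A$. Its symbol is $\mathcal O_\Lambda$.

If $V$ is a rank one local system on $C^d$, then $v_{d+1}(\mathcal M\otimes V)$ pushes forward to $c_1^D(V)$ on $C^d$. Thus the Baranovsky–Ginzburg vanishing fails in Deligne cohomology, and $cs_{d+1}$ is not rigid.

If $y\in K_{2q-1}(\mathbb C)$, then $v_{d+q}(y\cdot[\mathcal M])$ pushes forward to the regulator of $y$ in $H^1(C^d;\mathbb Q(q)_D)=\mathbb C/\mathbb Q(q)$. By Borel's theorem this is nonzero for some $y$. So $cs_p\neq0$ for every $p>d$.

## 6. The Riemann–Roch formula in the formal setting

### 6.1. Curvature and the unit cycle

For an element $a$ of an algebra $A$, put
$$\iota_a(a_0\otimes\cdots\otimes a_n)=\sum_{k=0}^n(-1)^ka_0\otimes\cdots\otimes a_k\otimes a\otimes a_{k+1}\otimes\cdots\otimes a_n.$$
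With $L$ denoting the action of derivations, one has the standard identities
$$[b,\iota_a]=-L_{\operatorname{ad}a},\qquad[B,\iota_a]=[\iota_a,\iota_{a'}]=0,\qquad[L_\partial,\iota_a]=\iota_{\partial a}.$$

Let $\mathcal C$ be a commutative dg algebra. Let $\nabla$ be a derivation of $\mathcal C\otimes A$ extending $d$, and let $\Phi$ satisfy $\nabla^2=\operatorname{ad}\Phi$ and $\nabla\Phi=0$. The identities show that
$$D_{\nabla,\Phi}=\nabla+b+uB+\iota_\Phi$$
is a differential on $\mathcal C\otimes CC^{per}(A)$. For odd $\gamma$ they also give
$$D_{\nabla,\Phi}\,e^{\iota_\gamma}=e^{\iota_\gamma}D_{\nabla+\operatorname{ad}\gamma,\ \Phi+\nabla\gamma+\gamma^2}.\tag{6.1}$$
The same holds for linear categories and, with Koszul signs, for superalgebras.

Suppose that $A$ is graded by nonnegative weights. The Euler derivation is null-homotopic on $CC^{per}(A)$ by Rinehart's formula, so the parts of positive weight are acyclic (Goodwillie; see [L], 4.1). Induction on the weight gives the following.

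**Lemma 6.1.1.** *Let $\Phi\in A$ be even, central and of positive weight. In the weight completion of $(CC^{per}(A),\,b+uB+\iota_\Phi)$, each cycle of the weight zero quotient extends to a cycle, uniquely up to a boundary.*

For $A=\mathbb C[f]$ and $\Phi=f$ of degree $2$, fix an extension $\mathbf 1(f)$ of $1$, of degree zero. Its component $\phi(f)$ in $C_0$ satisfies $u\,d\phi+\phi\,df=0$, as one sees by applying $\chi$. So $\phi=e^{-f/u}$. Substitution gives a cycle $\mathbf 1(\Phi)$ for every $D_{\nabla,\Phi}$, naturally in $A$.

### 6.2. The trace density

Let $\mathfrak a$ be $\mathfrak w$ or $\hbar W$. The cochain algebra of the dg Lie algebra $\mathfrak a[1]\rtimes\mathfrak g$ is generated by the coordinates of $\alpha\in\mathfrak g$ in degree one and of $\Phi\in\mathfrak a$ in degree two. Its differential is defined by
$$d\alpha+\alpha^2\equiv\Phi\bmod\mathfrak z,\qquad d\Phi+[\alpha,\Phi]=0.$$
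Formula (3.1) defines universal $R$, $\theta$ and $\Gamma$.

Put $\mathbb K=\mathbb C[\hbar^{\pm1}]$. We consider two cases:

- $\mathfrak a=\mathfrak w$ and $A=W[\hbar^{-1}]$, with chains and cochains linear over $\mathbb K$ in the $A$-arguments;
- $\mathfrak a=\hbar W$ and $A=W$, with chains over $\mathbb C$.

A *cochain of degree $e$* is a family of $\mathfrak h$-invariant, **weight-preserving** maps
$$\textstyle\bigwedge^r(\mathfrak g/\mathfrak h)\otimes\operatorname{Sym}^m\mathfrak a\otimes C_n(A)\to\mathbb K\,u^j,\qquad r+2m+n+2j=e.\tag{6.2}$$
The differential $\delta$ is induced by $d$ and $D_{d+\operatorname{ad}\alpha,\Phi}$. *Scalar cochains* are defined in the same way, without the factor $C_n(A)$.

**Lemma 6.2.1.** *In the first case there is a cocycle $\mu$ of degree zero which involves only powers $u^j$ with $j\ge-d$, and whose component with $r=m=0$ sends $1$ to $1$.*

*Proof.* We argue as in [BNT], 7.5. Filter the cochains with $j\ge-d$ by $k=r+2m+2(j+d)$. On the graded pieces the differential is the transpose of $b$.

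The Hochschild homology of $W[\hbar^{-1}]$ is $\mathbb K$, concentrated in homological degree $2d$, with an invariant generator of weight zero. So the $k$-th piece has cohomology only in degree $k$. For $k=0$ this cohomology is $\mathbb C$. For $k=1$ it is zero, because $\mathfrak g/\mathfrak h$ has no invariant functional.

Hence the generator for $k=0$ extends to a cocycle. It is nonzero on $1$ because $1$ generates the periodic cyclic homology, so it can be normalized. ∎

### 6.3. The value on the unit

**Proposition 6.3.1.** *The scalar cocycle $\mu(\mathbf 1(\Phi))-\Gamma$ is a coboundary.*

*Proof.* Restrict scalar cochains to the subalgebra $(\mathfrak h\oplus\mathfrak z)[1]\rtimes\mathfrak h$. Filtering by the number of arguments shows that restriction is a quasi-isomorphism, since the remaining variables form the Koszul complex of $\mathfrak g/\mathfrak h$. The target consists of invariant polynomials in $X+z\in\mathfrak h\oplus\mathfrak z$, with zero differential. The restriction of $\Gamma$ is $\widehat A(X/u)e^{-z/u}$.

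By invariance we may assume that
$$X=\sum_i\lambda_i(x_i\xi_i+\xi_ix_i)/2\hbar,\qquad\lambda_i\neq0.$$
Put $Y=\varepsilon^2(X+z)$ and work $\varepsilon$-adically. Let $\mu_Y$ be the restriction of $\mu$, evaluated at $Y$. Since $\iota_z=0$ on normalized $\mathbb K$-linear chains, $\mu_Y$ annihilates the image of $b+uB+\iota_{\varepsilon^2X}$.

Let $c\in\varepsilon^2\mathbb K$. Apply Lemma 6.1.1 to polynomials in $f$ over $\mathbb K[[\varepsilon]]$. The cycles $\mathbf 1(f+c)$ and $e^{-c/u}\mathbf 1(f)$ have the same component of weight zero in $f$. Therefore
$$\mathbf 1(\varepsilon^2X+c)\sim e^{-c/u}\,\mathbf 1(\varepsilon^2X).\tag{6.3}$$
So it remains to show that $Q=\mu_Y(\mathbf 1(\varepsilon^2X))$ equals $\widehat A(\varepsilon^2X/u)$. For degree reasons $Q$ is a power series in $\varepsilon^2/u$, and its constant term is $1$.

Let $\psi_i,\psi_i^*$ be the creation and annihilation operators on $S=\bigwedge\mathbb C^d$. Consider the odd element
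$$\gamma=\sqrt{-1}\,\varepsilon\sum_i(\xi_i\psi_i+\lambda_i\hbar^{-1}x_i\psi_i^*).$$
Then $-\gamma^2=\varepsilon^2(X+N)$, where $N=\frac12\sum\lambda_i(\psi_i\psi_i^*-\psi_i^*\psi_i)$ is diagonal. By (6.1) and Lemma 6.1.1, applied to the free algebra on one odd generator, $\mathbf 1(-\gamma^2)$ is homologous to $e^{\iota_\gamma}(1)$. The latter chain does not involve $u$.

The supertrace over $S$ commutes with $b$, $B$ and $\iota_X$. It annihilates the image of $\iota_N$, because the chains are normalized. Using (6.3) for each eigenvalue of $\varepsilon^2N$, we find that
$$\prod_i2\sinh(\varepsilon^2\lambda_i/2u)\cdot\mathbf 1(\varepsilon^2X)$$
is homologous to a chain not involving $u$.

Now apply $\mu_Y$. By Lemma 6.2.1, the series $Q\prod_i2\sinh(\varepsilon^2\lambda_i/2u)$ has degree at most $d$ in $\varepsilon^2/u$. It therefore equals its lowest term $\prod_i\varepsilon^2\lambda_i/u$. This gives $Q=\widehat A(\varepsilon^2X/u)$. ∎

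### 6.4. The filtered formula in Lie algebra cohomology

From now on $\mathfrak a=\hbar W$ and $A=W$. The cocycle $\mu$ restricts to this case.

Define a cochain $\chi\sigma$ as follows. Reduce a chain modulo $\hbar$ and apply $\chi$. Then, for each coordinate $y$, substitute
$$y\mapsto0,\qquad dy\mapsto-[\alpha_{-1},y].$$
This substitution is the quotient by the dg ideal generated by the $y$ and their total differentials. So $\chi\sigma$ is a cocycle. Since $\sigma\Phi=0$, we have $\chi\sigma(\mathbf 1(\Phi))=1$.

**Theorem 6.4.1.** *There is a cochain $H$ of degree $-1$ with $\mu-\Gamma\chi\sigma=\delta H$. If a nonzero component of $\mu$ or $H$ has exactly $a$ arguments in $\mathfrak g_{-1}$ and takes values in $\mathbb C\hbar^su^j$, then*
$$a+s+j\ge0.$$

*Proof.* The complex of cochains is a product over the exponent $s$ of $\hbar$ in the value. For fixed $s$ the arguments in (6.2) have total weight $2s$. They span a finite-dimensional space, even when $r,m,n$ vary. Indeed, at most $2d$ arguments lie in $\mathfrak g_{-1}$, the initial entry of the chain has nonnegative weight, and all other arguments and entries have positive weight.

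Evaluation on $\mathbf 1(\Phi)$ is a chain map to scalar cochains. Filter both complexes by $r+2m$. This filtration is finite for each $s$. On the graded pieces, evaluation is dual to the inclusion $CC^{per}(\mathbb C)\to CC^{per}(W)$, which is a quasi-isomorphism in each weight. So evaluation is a quasi-isomorphism.

By Proposition 6.3.1, it takes $\mu-\Gamma\chi\sigma$ to a coboundary. This proves the existence of $H$, which like all our cochains preserves weights.

Now consider a nonzero component (6.2) of degree $e$. Its $a$ arguments in $\mathfrak g_{-1}$ have weight $-1$, and the other $r-a$ arguments in $\mathfrak g/\mathfrak h$ have weight at least $1$. The arguments in $\hbar W$ have weight at least $2$. A normalized $n$-chain of $W$ has weight at least $n$. Hence
$$2s\ \ge\ -a+(r-a)+2m+n\ =\ e-2a-2j.$$
For $e=0$ and $e=-1$, the integer $a+s+j$ is thus at least $-\frac12$, so it is nonnegative. ∎

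*Remark 6.4.2.* The scalar cochains for $\mathfrak a=\mathfrak w$ have no odd cohomology. So the primitive in Proposition 6.3.1 is unique up to a coboundary. We require $H(\mathbf 1(\Phi))$ to agree with its restriction modulo coboundaries. This fixes $H$ up to a coboundary.

## 7. Gel'fand–Fuchs cohomology

We now prove Theorem 5.1.1. Let $c$ be a local cyclic chain of $\mathbb A$. By Lemma 3.2.1(1),(2) and (6.1), the map
$$c\mapsto e^{\iota_\gamma}J(c)$$
intertwines $b+uB$ with $D_{\nabla,\Phi}$. Here $\gamma_i$ is inserted at each occurrence of the object $i$. The exponential is a finite sum because the $\gamma_i$ are 1-forms.

For a cochain $\psi$, substitute the forms $\alpha$ and $\Phi$ of Lemma 3.2.1 and put
$$GF(\psi)(c)=\psi(\alpha,\Phi)\big(e^{\iota_\gamma}J(c)\big)\in\mathbf T.$$
This is independent of the frame because $\psi$ is a relative cochain. By the finiteness noted in 6.4, each coefficient of $\hbar^s$ involves finitely many terms and finite jets, and $s\ge-d$. So $GF(\psi)$ is defined on all of $CC^{per}(\mathbb A)$. The forms $\alpha,\Phi$ satisfy the universal equations of 6.2, so $GF$ commutes with the differentials.

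The map $GF(\mu)$ extends to chains of $\mathbb A[\hbar^{-1}]$ over $\mathbb C((\hbar))$ and has the properties which characterize the trace density in 4.2.

The map $GF(\chi\sigma)$ is the map $\chi\sigma$ of 4.2. Indeed, $\sigma\gamma_i=0$, and the substitution of 6.4 sends $\sigma J(a)$ to $\sigma a$ and its fiberwise differential to $d\sigma a$. The universal $\Gamma$ specializes to $\Gamma$. Thus $GF(H)$ satisfies (5.1).

Finally, $\alpha_{-1}$ has type $(1,0)$. A component with $a$ arguments in $\mathfrak g_{-1}$ therefore contributes a term in $u^j\hbar^sF^a\mathcal A$. By Theorem 6.4.1, for $\mu$ and $H$ this term lies in $F\mathbf T$. Since $uF\mathbf T\subset F\mathbf T$, we obtain (5.2). ∎

## 8. Holonomic modules

We prove Theorem 2.2.1, working algebraically. The class $v_p(\mathcal M)$ is the cycle class of the component $z_p$ of $z=ch_\Lambda(\sigma\mathcal M)\,Td(TX)$ in the rational Chow group of $\Lambda$.

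Call a cycle *null* if its class in rational absolute Hodge homology vanishes [J]. This property is preserved by proper push-forward and open restriction. It implies vanishing in Deligne cohomology with supports, and is equivalent to vanishing in Deligne cohomology on a smooth projective variety.

For $k$-cycles, absolute Hodge homology is an extension of $\operatorname{Hom}(\mathbb Q(k),H^{BM}_{2k})$ by $\operatorname{Ext}^1(\mathbb Q(k),H^{BM}_{2k+1})$, computed in mixed Hodge structures. So a map which is split injective on these two Hodge structures detects null cycles.

### 8.1. Reduction to a discriminant

Embed $X$ in $\mathbb P^n$ with $n$ large. Let $Y=X\times\check{\mathbb P}^n$, and let $Y_\infty=\{s_\infty=0\}$ be the incidence divisor. It is very ample and smooth over $X$. Its complement $Y^\circ$ is an affine variety and an affine bundle over $X$ (Jouanolou's device). Let $\mathcal N$ be the pull-back to $Y$ of the left module corresponding to $\mathcal M$, and let $\Lambda^\circ$ be its characteristic variety over $Y^\circ$.

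For $m\gg0$ choose a general section $s_0$ of $\mathcal O(mY_\infty)|_{Y_\infty}$. Its divisor is smooth and non-characteristic for $\mathcal N|_{Y_\infty}$, and $s_0$ is not a zero divisor on the associated graded module. Let $P$ be the affine space of sections $s$ of $\mathcal O(mY_\infty)$ extending $s_0$. Put $f=s/s_\infty^m$ and $Z=\{s=0\}\subset Y\times P$.

The map
$$q:Z\cap(Y^\circ\times P)\to T^*Y^\circ,\qquad(y,s)\mapsto-d_yf,$$
is an affine bundle. Put $\widetilde\Lambda=q^{-1}(\Lambda^\circ)$, and let $\tilde z$ be the pull-back of $z$ to it. The variety $\widetilde\Lambda$ is affine, and it is closed in $Y\times P$ by the choice of $s_0$. So $\nu:\widetilde\Lambda\to P$ is finite. Let $\Sigma$ be its image and $U=P\setminus\Sigma$. The cycle $\nu_*\tilde z_p$ has codimension $p-d+1$ in $P$.

**Lemma 8.1.1.** *If $\nu_*\tilde z_p$ is null on $\Sigma$, then $z_p$ is null.*

*Proof.* We use Vassiliev's method [V]. Let $\mathsf B=H_*^{BM}(\widetilde\Lambda)$, which is $H_*^{BM}(\Lambda)$ up to a shift and a twist. Alexander duality gives a morphism of mixed Hodge structures $\mathsf B\to H^{BM}_*(\Sigma)\cong\widetilde H^*(U)$, and we grade $\mathsf B$ accordingly. It suffices to show that the cup product $\operatorname{Sym}\mathsf B\to H^*(U)$ is an isomorphism in any prescribed range of degrees, once $n$ and $m$ are large.

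Let $C_k$ parametrize the tuples $(s,y_1,\dots,y_k)$ with distinct $y_i$ and $(y_i,s)\in\widetilde\Lambda$. Fix a large $k_0$. For $m\gg0$ and $k\le k_0$, the variety $C_k$ has dimension $\dim P-k$. It is an affine bundle over an open subset of $(\Lambda^\circ)^k$ whose complement has codimension at least $n$. Delete from $P$ the closure of the image of $C_{k_0}$. This does not affect the groups in our range.

Put $\mathcal G=\nu_*\mathbb Q$. The extension by zero of $\mathbb Q_U$ is resolved by
$$\textstyle\mathbb Q\to\mathcal G\to\bigwedge^2\mathcal G\to\cdots.$$
This gives a spectral sequence $\operatorname{Ext}^j(\bigwedge^k\mathcal G,\mathbb Q)\Rightarrow H^{j-k}(U)$. Its terms are the sign parts of $H^{BM}_{2\dim P-j}(C_k)$. They vanish for $j<2k$, so only boundedly many $k$ matter. By the Künneth formula, products identify the $k$-th column with $\operatorname{Sym}^k\mathsf B$ in our range.

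Since $H^{>0}(P)=0$ in this range, each element of $\mathsf B=\operatorname{Ext}^*(\mathcal G,\mathbb Q)$ extends to the complex $\mathbb Q\to\mathcal G$. The $k$-th symmetric power of this complex is $\mathbb Q\to\cdots\to\bigwedge^k\mathcal G$. Hence all products are permanent cycles and represent the corresponding cup products. The spectral sequence degenerates in our range, which proves the claim. ∎

### 8.2. The Gauss–Manin lattice

Let $\kappa=\mathbb C(a)$, and let $T$ be the automorphism $a\mapsto a+1$.

**Lemma 8.2.1.** *There are a perfect complex $\mathcal H$ on $P_\kappa$ and a map $\tau:T^*\mathcal H\to\mathcal H$ whose cone is supported on $\Sigma$, with localized Chern character $\pm\nu_*\tilde z$. Over $U$, the cohomology sheaves of $\mathcal H$ carry regular flat connections compatible with $\tau$. Their specializations at all but finitely many $a\in\mathbb Q\cap[0,1]$ have quasi-unipotent local monodromy.*

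*Proof.* Pull $\mathcal N$ and its good filtration $\mathcal N_k$ back to $Y\times P$. Put $G_k=\sum_{j\ge1}\mathcal N_{k-j}(jZ)$. Let $DR_k(a)$ be the relative de Rham complex
$$G_k\to\Omega^1_Y(\log Y_\infty)\otimes G_{k+1}\to\cdots$$
with differential $\nabla+a\,d\log f$.

Since $s$ is not a zero divisor on $\operatorname{gr}\mathcal N$, locally $\operatorname{gr}G=(\operatorname{gr}\mathcal N)[\zeta]/(s\zeta)$. Here $\zeta^j$ stands for $(a-1)\cdots(a-j)s^{-j-1}$. The graded differential is the Koszul differential of $\xi+\zeta\,ds$, where $\xi$ is the tautological form acting on $\operatorname{gr}\mathcal N$.

The cohomology of this Koszul complex is a finitely generated graded module, and on its support $\zeta=0$ forces $\xi=0$. In large degree we may therefore put $\zeta=1$. By the choice of $s_0$, no support remains over $Y_\infty$. So for $k\gg0$, up to a shift,
$$DR_k(a)/DR_{k-1}(a)\simeq q^*\sigma(\Omega_Y^{top}\otimes\mathcal N).\tag{8.1}$$
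The same argument on $Y_\infty$ shows that the corresponding quotient there is acyclic.

Multiplication by $f$ identifies $DR_{k+1}(a+1)$ with the enlargement of $DR_k(a)$ obtained by allowing $j=0$ and a pole of order $m$ along $Y_\infty$. For $k\gg0$ this enlargement is a quasi-isomorphism:

- Allowing $j=0$ adds the $k$-th graded piece of the logarithmic de Rham complex of $\mathcal N$. This is acyclic because $Y_\infty$ is smooth over $X$.
- The $l$-th pole adds the cone of $-(ma+l)$ times the inclusion of two consecutive complexes on $Y_\infty$. This is acyclic by the preceding paragraph.

Let $\mathcal H$ be the direct image of $DR_k(a)$ on $P$. Define $\tau$ by $DR_k(a+1)\simeq DR_{k-1}(a)\subset DR_k(a)$. Formula (8.1) and Grothendieck–Riemann–Roch give the Chern character of its cone.

Over $U$, formula (8.1) shows that $\mathcal H$ is independent of $k$. So it is the Gauss–Manin complex of $\mathcal N\otimes f^a$. All of this remains true at any value $a\notin\frac1m\mathbb Z$. The last assertions follow from generic base change and the stability of regularity and quasi-unipotence under direct images [Kas]. ∎

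### 8.3. Variation of the canonical extension

Choose a smooth projective compactification $\overline U$ of $U$ dominating the projective closure of $P$. Take its boundary $E=\bigcup_{i=1}^rE_i$ to have simple normal crossings and connected intersections.

Let $V$ be a cohomology bundle of $\mathcal H|_U$, and let $\overline V$ be a coherent extension of it. Two extensions have a difference class in $G_0(E_\kappa)=G_0(E)$, on which $T$ acts trivially. Hence
$$\partial=[\overline V]-[\tau T^*\overline V]$$
is independent of $\overline V$. Over $P$, the alternating sum of these classes is the pull-back of the cone of $\tau$. By the two lemmas and the projection formula, it suffices to show that $ch_E(\partial)$ is null in codimension at least $3$.

The exponents of $V$ along $E_i$ form a finite subset of $\bar\kappa/\mathbb Z$, stable under an extension of $T$ to $\bar\kappa$. So each exponent $\lambda$ satisfies $T^k\lambda=\lambda+l$ for some integers $k>0$ and $l$. An algebraic function fixed by $T^k$ is constant. Therefore $\lambda=\lambda_0+\lambda_1a$ with $\lambda_1\in\mathbb Q$, and quasi-unipotence gives $\lambda_0\in\mathbb Q$.

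For $t\in\mathbb R$ and $\beta\in\mathbb R^r$, let $V(t,\beta)$ be Deligne's logarithmic extension whose exponents along $E_i$ satisfy $-\beta_i\le\lambda(t)<1-\beta_i$. Put
$$\Psi(t)=\frac{\int_{[0,1]^r}e^{-\beta\cdot E}\,ch_E\big([V(t,\beta)]-[\overline V]\big)\,d\beta}{\int_{[0,1]^r}e^{-\beta\cdot E}\,d\beta}.$$
This function is continuous and piecewise polynomial, with rational break points and coefficients in $CH_*(E)_{\mathbb Q}$. Since $\tau T^*V(1,\beta)=V(0,\beta)$, we have
$$ch_E(\partial)=\Psi(1)-\Psi(0).$$

The lattice $V(t,\beta)$ jumps along the walls $\beta_i=-\lambda(t)$. The jump is the generalized $\lambda$-eigenbundle $V_\lambda$ of the residue on $E_i$. As the other coordinates of $\beta$ vary, these bundles form a parabolic bundle on $E_i$. Its parabolic Chern character is the corresponding normalized integral over those coordinates ([IS1], Theorem 5.8).

The wall moves with speed $-\lambda_1$. Differentiating, and using Riemann–Roch for the inclusion $j_i:E_i\to\overline U$, we get
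$$\Psi'(t)=\sum_i\ \sum_{-1<\lambda(t)<0}\lambda_1\,(j_i)_*\big(e^{\lambda(t)E_i}\,ch^{par}(V_\lambda)\big).\tag{8.2}$$

For all but finitely many rational $t\in[0,1]$ we can specialize $a$ to $t$, and this does not change the Chow classes. The pull-back of $V_\lambda$ to the projective completion of the normal bundle of $E_i$ then carries a flat logarithmic connection with rational exponents. It is a summand of the specialization of $V$ along $E_i$. The class in parentheses in (8.2) is the restriction to the zero section of its parabolic Chern character.

On a Kawamata cover the local monodromy becomes unipotent, and the parabolic Chern character becomes the Chern character of the canonical extension. The first Chern class of that extension is homologically trivial, so its square is null. By (IS), the Chern character is therefore null in codimension at least $2$.

Thus $\Psi'(t)$ is null in codimension at least $3$ for almost all rational $t$. Null cycles form a $\mathbb Q$-vector space, so the same holds for the coefficients of the polynomial pieces of $\Psi'$, and hence for $ch_E(\partial)$. This proves Theorem 2.2.1. ∎

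The argument does not cover irregular modules or arbitrary exponents. It also does not show that the classes $cs_p$ themselves vanish.
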